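\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[hmargin=1.02in,vmargin=0.91in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks[3]
\title[A maximum principle for a composite wave]{A Maximum-Principle Proof of Time Decay toward a Rarefaction--Contact--Shock Composite Wave for the Navier--Stokes--Fourier Equations}
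\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study small $H^2(\R)$ perturbations of the superposition of a
rarefaction wave, a viscous contact wave and a shifted weak viscous
shock for the one-dimensional Navier--Stokes--Fourier equations.
We show that the perturbation and the shift velocity are
$O((1+t)^{-\frac14})$, uniformly on the whole line. This contains a
recent theorem of L.~Chen, where the rate is $\frac14$ near the shock,
$\frac16$ away from the contact wave and $\frac1{12}$ globally.
Starting from the $H^1$ stability theory of Kang, Vasseur and Wang,
the proof uses an energy estimate for a time derivative and a scalar
maximum principle. No decay theorem for a single shock or a constant
state is assumed.
\end{abstract}
\maketitle

\section{Introduction}

In Lagrangian coordinates, the specific volume $v>0$, velocity $u$ and
temperature $\theta>0$ of a viscous heat-conducting polytropic gas obey
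\begin{equation}\label{eq:nsf}
 \begin{cases}
 v_t-u_x=0,\\
 u_t+p_x=\mu(\frac{u_x}{v})_x,\\
 c_v\theta_t+pu_x=\kappa(\frac{\theta_x}{v})_x+\frac{\mu u_x^2}{v},
 \end{cases}
 \qquad x\in\R,\quad t>0.
\end{equation}
The pressure is $p=\frac{R\theta}{v}$, the constants
$R,c_v,\mu,\kappa$ are positive, and $\gamma=1+\frac R{c_v}$.
For strong solutions the last equation is equivalent to conservation
of total energy. We put $q=(v,u,\theta)$ and take data $q_0$ with
limits $q_\pm$ at $\pm\infty$.

Throughout, the Euler Riemann solution with data $q_\pm$ has three
waves: a $1$-rarefaction joining $q_-$ to $q_*$, a contact
discontinuity joining $q_*$ to $q^*$, and a $3$-shock of speed
$\sigma$ joining $q^*$ to $q_+$. The characteristic speeds are
$\lambda_3=-\lambda_1=\frac{\sqrt{\gamma R\theta}}v$ and
$\lambda_2=0$, and the Lax condition is
\begin{equation}\label{eq:lax}
 \lambda_3(q_+)<\sigma<\lambda_3(q^*).
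\end{equation}
The strengths are $\delta_R=|v_*-v_-|$, $\delta_C=|v^*-v_*|$ and
$\delta_S=v_+-v^*>0$. With the smooth rarefaction $q^R$, viscous
contact wave $q^C$ and viscous shock $q^S$ recalled in
Section~\ref{sec:profiles}, and the shift $X$ of \eqref{eq:shift},
the composite wave is
\[
 \bar q(t,x)=q^R(t,x)+q^C(t,x)+q^S(\xi)-q_*-q^*,\qquad
 \xi=x-\sigma t-X(t).
\]
Replacing $q^R$ by the self-similar fan $q^r(\frac xt)$ defines
$\bar q^{\,r}$.

Stability of the three individual waves goes back to
\cite{MN,KM,HMX}, and \cite{HLM} combines contact and rarefaction
waves. Using the contraction method with shifts of \cite{KV}, Kang,
Vasseur and Wang \cite{KVW} proved that $\bar q$ is asymptotically
stable in $H^1$, without a rate.

Rates for perturbations that need not be integrable are recent.
For rarefaction waves, $L^p$ rates are obtained in \cite{HHLX,HHLX2}.
For a single shock, Chen and Wang \cite{CW} obtain the uniform rate
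$\frac14$ by means of nearby stationary profiles and kernel estimates
for an auxiliary parabolic system. Chen \cite{Chen} transfers that
theorem to $\bar q$ by cutting off the solution and comparing on
finite time intervals. The resulting exponents are $\frac14$ in a cone
around the shock, $\frac16$ outside any cone around the contact wave,
and $\frac1{12}$ on $\R$.

We argue directly on the composite wave. As in \cite{CW}, the
integrable dissipation provides a time in $[\frac T2,T]$ at which the
perturbation is $O(T^{-\frac14})$, and the task is to keep this bound
until time $T$.
\begin{enumerate}
\item We estimate the derivative of the perturbation along the
      direction of the shock. This one estimate gives both the global
      $H^2$ bound and the smallness of spatial derivatives outside
      the shock layer. Such derivatives are also used in \cite{CW,HX}.
\item After a first-order correction, each Riemann variable solves a
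      scalar convection--diffusion equation. Its sources are absorbed
      by a barrier made of primitives of the energy densities of the
      other two families.
\item The linearized entropy inequality bounds the perturbation in
      the layer by the incoming waves. The scalar estimate then
      bounds the outgoing waves.
\end{enumerate}
The second step combines known devices. The rescaled Riemann variables
come from inviscid gas dynamics \cite{CYZ}, and derivative corrections
between families appear in \cite{DHLX}. Weights increasing along
transversal characteristics go back to \cite{Goodman}. The interaction
functional is of Glimm--Bony type \cite{Glimm,Bony}, in the quadratic
form used in \cite{HHLX2}, and the truncation is Stampacchia's
\cite{Stampacchia}.

\begin{theorem}\label{thm:decay}
Let the end states be as above, and let the shock be fixed with
$\delta_S>0$ sufficiently small. There are $\eps_S,C_S>0$, depending
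only on the shock and the physical parameters, with the following
property. If
\begin{equation}\label{eq:small}
 \|q_0-\bar q(0,\cdot)\|_{H^2}+(\delta_R+\delta_C)^{\frac14}\le\eps_S,
\end{equation}
then \eqref{eq:nsf} has a global strong solution, unique among small
perturbations of $\bar q$. It satisfies
$q-\bar q\in C([0,\infty);H^2)$, the functions $v,\theta$ have a
positive lower bound, and
\begin{equation}\label{eq:rate}
 \|q(t)-\bar q(t)\|_{L^\infty(\R)}+|\dot X(t)|
 \le C_S(1+t)^{-\frac14},\qquad t\ge0.
\end{equation}
For $t\ge1$ one may replace $\bar q$ by $\bar q^{\,r}$ in
\eqref{eq:rate}.
\end{theorem}

\begin{remark}
The hypotheses and the shift are those of \cite[Theorem~1.1]{Chen}.
The convergence, the $L^4$ time average over $[t,2t]$ and the three
pointwise rates stated there all follow at once from \eqref{eq:rate}.
We use no result of \cite{Chen} or \cite{CW}. Besides local existence
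and standard properties of the profiles, the only input is
Proposition~\ref{prop:KVW}, which is taken from \cite{KVW} and
contains no decay rate.
\end{remark}

The profiles are described in Section~\ref{sec:profiles} and the
energy estimate is proved in Section~\ref{sec:energy}.
Section~\ref{sec:comparison} contains the maximum principle.
In Section~\ref{sec:proof} we treat the shock layer and conclude.

\section{Preliminaries}\label{sec:profiles}

We write $\tau=1+t$, $\|\cdot\|=\|\cdot\|_{L^2(\R)}$, and
$\hat f=(f_2,f_3)$ for $f\in\R^3$. Constants $C,c>0$ may depend on the
shock and the physical parameters, but not on $\delta_R$, $\delta_C$
or the data. System \eqref{eq:nsf} reads
\[
 q_t=\cN(q):=-A(q)q_x+(B(q)q_x)_x+\Big(0,0,\frac{\mu u_x^2}{c_vv}\Big),
\]
where
\[
 A=\begin{pmatrix}0&-1&0\\-\frac pv&0&\frac Rv\\0&\frac p{c_v}&0\end{pmatrix},
 \qquad B=\diag\Big(0,\frac\mu v,\frac\kappa{c_vv}\Big).
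\]
With $A_0=\diag(\frac pv,1,\frac{c_v}\theta)$, the matrix $A_0A$ is
symmetric.

\subsection{The three profiles}

We follow \cite[Section~2]{KVW}. Let $w$ solve $w_t+ww_x=0$ with datum
$w_0=\frac{w_*+w_-}2+\frac{w_*-w_-}2\tanh x$, where
$w_-=\lambda_1(q_-)$ and $w_*=\lambda_1(q_*)$. Then $q^R(t,x)$ is the
point of the rarefaction curve with $\lambda_1=w(\tau,x)$, and it
solves the Euler equations. Since $|w_0''|+|w_0'''|\le Cw_0'$, on the
characteristic $x=x_0+\tau w_0(x_0)$ we have
\[
 w_x=\frac{w_0'}{1+\tau w_0'},\qquad
 |w_{xx}|+|w_{xxx}|\le\frac{Cw_0'}{(1+\tau w_0')^3},\qquad
 \dd x=(1+\tau w_0')\dd x_0 .
\]
Here $w_0'\asymp\delta_Re^{-2|x_0|}$, so
$\int w_0'(1+\tau w_0')^{-2}\dd x_0\le C\tau^{-1}$. Thus the
$(t,x)$-derivatives of $q^R$ of orders one to three are
$O(\min\{\delta_R,\tau^{-1}\})$, and those of orders two and three
are $O(\tau^{-1})$ in $L^1$. For $x\ge\tau w_*$, the function
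$q^R-q_*$ and these derivatives are $O(e^{-2(x-\tau w_*)})$.

The contact wave is given by
\[
 v^C=\frac{R\theta^C}{p_*},\qquad
 u^C=u_*+\frac{\kappa\theta^C_x}{\gamma c_v\theta^C},\qquad
 \theta^C_t=\frac{\kappa p_*}{\gamma c_vR}\Big(\frac{\theta^C_x}{\theta^C}\Big)_x,
\]
where $\theta^C$ is a function of $x/\sqrt\tau$ joining $\theta_*$ to
$\theta^*$. By \cite[Lemma~2.2]{KVW} and self-similarity, $q^C$ is
within $C\delta_Ce^{-c_1x^2/\tau}$ of its limit on each half-line, and
\[
 |\partial_t^j\partial_x^l(v^C,\theta^C)|
 +\tau^{\frac12}|\partial_t^j\partial_x^lu^C|
 \le C\delta_C\tau^{-j-\frac l2}e^{-c_1x^2/\tau},\qquad1\le j+l\le3.
\]

The shock profile solves $-\sigma q^S_x=\cN(q^S)$. It satisfies
$v^S_x>0$ and $|q^S_x|\le Cv^S_x$, with $C$ independent of $\delta_S$
\cite[Lemma~2.3]{KVW}. It tends to $q^*$ and $q_+$ exponentially, with
all derivatives, and is always evaluated at $\xi$. Set
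\[
 \omega=e^{-\alpha|\xi|},\qquad
 \mathfrak g=\tau^{-\frac12}e^{-c_1x^2/\tau},\qquad
 G(f)=\int_\R v^S_x|f|^2\dd x.
\]
The number $\alpha\in(0,1)$ is small and depends only on the shock and
the physical parameters. In particular $|\partial_x^lq^S|\le C\omega^2$
for $1\le l\le3$. As $v^S_x\ge c$ on $|\xi|\le1$, for $L\ge1$ we have
\begin{equation}\label{eq:poincare}
 \sup_{|\xi|\le L}|f|^2\le CG(f)+CL\int_{|\xi|\le L}|f_x|^2\dd x,
 \quad\text{hence}\quad
 \|\omega^{\frac12}f\|_{L^2\cap L^\infty}^2\le C\big(G(f)+\|f_x\|^2\big).
\end{equation}

\subsection{Composite wave and residuals}

A bar denotes evaluation at $\bar q$. Define $Q$ and $\Pi$ by
\[
 \bar q_t=\cN(\bar q)-\dot Xq^S_x+Q,\qquad
 \Pi=(\bar q_{xx},\ \bar q_x\otimes\bar q_x,\ \bar u_x,\ \bar p_x).
\]

\begin{lemma}\label{lem:profiles}
Suppose that $|\dot X|\le\frac\sigma2$ and $X(0)=0$. Then $Q_1=0$ and
\begin{gather*}
 |\bar q_x|+|\bar q_t|\le C(\omega+\tau^{-1}+\delta_C\mathfrak g),\qquad
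 |\Pi|+|\Pi_x|\le C(\omega+\tau^{-1}),\qquad
 \omega|\bar q-q^S|\le Ce^{-ct},\\
 \|\bar q-q^S\|_{W^{2,\infty}}\le C(\delta_R+\delta_C),\qquad
 \|(Q,Q_x,Q_t)\|_{L^1\cap L^\infty}\le C\tau^{-1}.
\end{gather*}
\end{lemma}

\begin{proof}
Cut the line at $x=\pm\frac t4\min\{\sigma,|w_*|\}$. On each of the
three pieces, two of the waves equal the adjacent constant states up
to $O(e^{-c(t+|x|)})$, together with three derivatives. The first four
bounds therefore reduce to those for the single waves; recall that
$p(q^C)$ is constant and $u^C_x=O(\tau^{-1})$. Next,
\[
 Q=[q^R_t-\cN(q^R)]+[q^C_t-\cN(q^C)]
   +[\cN(q^R)+\cN(q^C)+\cN(q^S)-\cN(\bar q)].
\]
The last bracket and its first derivatives are $O(e^{-c(t+|x|)})$.
The first consists of the viscous terms of $q^R$, estimated above.
The second is $(0,u^C_t-\mu(u^C_x/v^C)_x,-\mu(u^C_x)^2/(c_vv^C))$,
which is $O(\tau^{-1}\mathfrak g)$ with its first derivatives.
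\end{proof}

\section{A priori estimates}\label{sec:energy}

\subsection{The shift and the first-order estimate}

Let $Z=q-\bar q=(\phi,\psi,\zeta)$. The shift solves
\begin{equation}\label{eq:shift}
 \dot X=-\frac M{\delta_S}\int_\R a\,A_0(\bar q)q^S_x\cdot Z\dd x,
 \qquad X(0)=0,
\end{equation}
where
\[
 a=1+\delta_S^{-\frac14}(v^S-v^*),\qquad
 M=\frac{3\gamma(\gamma+1)p^*}{4(v^*)^2\lambda_3(q^*)^3}
   \Big(1+\frac{2\kappa(\gamma-1)^2}{\mu R\gamma}\Big).
\]
This is the shift of \cite{KVW}, with parameter $\delta_S^{3/4}$ in
the weight (4.17) and with $M$ as fixed in Section~4.5 there. We have
$|\dot X|^2\le CG(Z)$, and also $|\dot X|\le C\|Z\|_\infty$ with a
constant independent of $\delta_S$. Put
\[
 D=\|Z_x\|^2+\|\hat Z_{xx}\|^2+G(Z),\qquad b=D+\tau^{-1}.
\]

\begin{proposition}[Kang--Vasseur--Wang]\label{prop:KVW}
Given $q_+$ and $\eps_1\in(0,1]$, there is $\delta_0>0$ such that the
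following holds when $\delta_R,\delta_C,\delta_S$ and $\|Z(0)\|_{H^1}$
are at most $\delta_0$.
\begin{enumerate}
\item[(i)] Equations \eqref{eq:nsf} and \eqref{eq:shift} have a unique
global small solution, $Z\in C([0,\infty);H^1)$, and
$\sup_t\|Z\|_{H^1}^2+\int_0^\infty D\dd t\le\eps_1^2$.
\item[(ii)] If $\delta_R=\delta_C=0$, then, with $\Phi(s)=s-1-\log s$,
\[
 \frac{\mathrm d}{\mathrm dt}\int_\R a\Big[R\theta^S\Phi\Big(\frac v{v^S}\Big)
 +\frac{\psi^2}2+c_v\theta^S\Phi\Big(\frac\theta{\theta^S}\Big)\Big]\dd x
 \le-c\big(G(Z)+\|\hat Z_x\|^2\big).
\]
\end{enumerate}
\end{proposition}

Part (i) is \cite[Theorem~1.1 and Proposition~3.2]{KVW}. Part (ii) is
the inequality following (4.71) in \cite{KVW}, whose residual and
interaction terms vanish for a single shock. We fix $\eps_1$ and
$\delta_0$ small, independently of the shock. Then $v,\theta\ge c$,
$|\dot X|\le\frac\sigma2$, and
\begin{equation}\label{eq:vartheta}
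 A_0(\bar q)B(q)\ge(1-\vartheta)A_0(q^S)B(q^S)\quad\text{with}\quad
 0\le\vartheta\le\min\{\tfrac14,\,C(\|Z\|_\infty+\delta_R+\delta_C)\}.
\end{equation}

Only the linearization of (ii) is needed. Define
\begin{gather*}
 \langle f,h\rangle=\int_\R aA_0(q^S)f\cdot h\dd x,\qquad
 \ell(f)=-\frac M{\delta_S}\langle q^S_x,f\rangle,\qquad
 \cL=\sigma\partial_x+\cN'(q^S),\\
 \cQ(f)=\langle\cL f+\ell(f)q^S_x,f\rangle,\qquad
 \mathcal D(f)=\langle B(q^S)f_x,f_x\rangle .
\end{gather*}

\begin{lemma}\label{lem:coercive}
For $f\in H^1$ and $0\le\vartheta\le\frac14$,
\[
 \cQ(f)+\vartheta\mathcal D(f)
 \le-c\big(G(f)+\|\hat f_x\|^2\big)+C\vartheta G(f).
\]
\end{lemma}

\begin{proof}
By density take $f\in C_c^\infty$. For the datum $q^S+sf$, the time
derivative of $Z$ at $t=0$ and fixed $\xi$ is
$s(\cL f+\ell(f)q^S_x)+O(s^2)$. Divide (ii) at $t=0$ by $s^2$ and let
$s\to0$. This is the case $\vartheta=0$. After integration by parts,
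each term of $\cQ+\mathcal D$ has a factor $q^S_x$ or $a_x$ and at most
one derivative, which falls on $\hat f$. Hence
$\cQ+\frac12\mathcal D\le CG$. Finally,
$\cQ+\vartheta\mathcal D=(1-2\vartheta)\cQ+2\vartheta(\cQ+\frac12\mathcal D)$.
\end{proof}

\subsection{The estimate for the time derivative}

A \emph{remainder}, denoted by $r$, is a linear combination of entries of
\begin{equation}\label{eq:remainder}
 Z_x\otimes Z_x,\qquad\bar q_x\otimes Z_x,\qquad\Pi\otimes Z,\qquad
 \dot Xq^S_x,\qquad Q,
\end{equation}
with coefficients smooth in $(q,\bar q)$. Let
$\partial_\sigma=\partial_t+\sigma\partial_x$ and $F=\partial_\sigma Z$.
The perturbation equation $Z_t=\cN(q)-\cN(\bar q)+\dot Xq^S_x-Q$ has
the form
\begin{equation}\label{eq:perturb}
 F=B(q)Z_{xx}+(\sigma-A(q))Z_x-(A(q)-A(\bar q))\bar q_x+r,\qquad
 F_1=\sigma\phi_x+\psi_x+\dot Xv^S_x.
\end{equation}
This $r$ has no term $\phi_x^2$, so $\|F\|^2\le Cb$ by
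Lemma~\ref{lem:profiles} and \eqref{eq:poincare}. Put
$\Gamma=\|F_x\|^2+G(F)$.

\begin{proposition}\label{prop:energy}
Under \eqref{eq:small}, $Z$ is bounded and continuous with values in
$H^2$. There is a functional $\cE\asymp\|F\|^2+\|F_{1,x}\|^2$ such that
\begin{equation}\label{eq:energy}
 \cE'+c\Gamma\le CD\cE+C\big(\|Z\|_\infty^2+\tau^{-\frac12}\big)b,
 \qquad \sup_{t\ge0}\cE+\int_0^\infty\Gamma\dd t\le C.
\end{equation}
\end{proposition}

\begin{proof}
By the standard local theory \cite{Kawashima}, $Z\in C_tH^2$ and
$\hat Z\in L^2_tH^3$ on finite intervals as long as $\|Z\|_{H^2}$
stays bounded. We work on such an interval and set
\[
 s=\|Z\|_\infty+\tau^{-\frac14},\qquad
 \Xi=sb^{\frac12}+\big\||Z_x|F\big\|.
\]
Applying $\partial_\sigma$ to the perturbation equation gives
$F_t=\cN'(q)F+\ell(F)q^S_x+\mathcal R$, where
\[
 \mathcal R=[\cN'(q)-\cN'(\bar q)]\varphi-\partial_\sigma Q
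   +(\ddot X-\ell(F))q^S_x-\dot X^2q^S_{xx},\qquad
 \varphi=\partial_\sigma(q^R+q^C)-\dot Xq^S_x .
\]
Here $|\varphi|\le C(\tau^{-\frac12}+|\dot X|\omega^2)$ and
$|\varphi_x|+|\varphi_{xx}|\le C(\tau^{-1}+|\dot X|\omega^2)$. In the
first term, the coefficient of $\varphi$ is $O(b^{\frac12})$ in $L^2$,
and those of $\varphi_x,\varphi_{xx}$ are $O(|Z|+|Z_x|)$.
Differentiating \eqref{eq:shift} gives
$|\ddot X-\ell(F)|\le C(\|Z\|_\infty+\tau^{-\frac12})b^{\frac12}$.
Thus $|\mathcal R|$ is at most $\tau^{-\frac12}+\omega\|Z\|_\infty$
times a function of $L^2$ norm $O(b^{\frac12})$, and
\[
 \|\mathcal R\|\le C\Xi,\qquad
 \int_\R|\mathcal R||F|\dd x\le C\Xi(\Xi+\Gamma^{\frac12}).
\]

Let $W=aA_0(\bar q)$ and $\cE_0=\frac12\int WF\cdot F\dd x$. Since
$WA(\bar q)$ is symmetric,
\begin{align*}
 \cE_0'=\int_\R\Big\{&\tfrac12\big[W_t+(WA(\bar q))_x\big]F\cdot F
   -WF\cdot\big[(A(q)-A(\bar q))F_x+(A'(q)F)q_x\big]\\
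  &-(WF)_x\cdot\big[B(q)F_x+(B'(q)F)q_x\big]
   +\frac{a\mu}{\bar\theta}F_3\Big(\frac{2u_xF_{2,x}}v-\frac{u_x^2F_1}{v^2}\Big)\\
  &+WF\cdot\big[\ell(F)q^S_x+\mathcal R\big]\Big\}\dd x.
\end{align*}
In the part $WF\cdot(A'(q)F)Z_x$, move the derivative off $Z$. Bound
$WF_x\cdot B(q)F_x$ from below by \eqref{eq:vartheta}. In the other
quadratic terms replace $q,\bar q$ by $q^S$ and $\partial_t$ by
$-\sigma\partial_x$. The result is $\cQ(F)+\vartheta\mathcal D(F)$,
and by Lemma~\ref{lem:profiles} the error is at most
\[
 C\int_\R\Big[\tau^{-\frac12}|F|^2
 +(s+|Z_x|)|F|\big(|F_x|+(\omega+|Z_x|)|F|\big)\Big]\dd x
 \le C\Xi(\Xi+\Gamma^{\frac12}).
\]
Also $\|Z\|_\infty G(F)\le C\Xi\Gamma^{\frac12}$. For small
$\delta_R+\delta_C$, Lemma~\ref{lem:coercive} therefore gives
\begin{equation}\label{eq:E0}
 \cE_0'+c\big(G(F)+\|\hat F_x\|^2\big)\le C\Xi(\Xi+\Gamma^{\frac12}).
\end{equation}

To recover $F_{1,x}$, put $V=(\mu F_1/v)_x$. Since $v_t=u_x$ and
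$F_{1,t}=F_{2,x}+\ddot Xv^S_x-\dot X^2v^S_{xx}$, the viscous term in
the equation for $F_2$ is $V_t$ up to shift terms. That equation
shows that
\[
 \Big\|(V-F_2)_t+\frac p\mu V\Big\|+\Big\|\Big(\frac{\mu F_1}v\Big)_t\Big\|
 +\Big\|V-\frac\mu vF_{1,x}\Big\|
 \le C\big(\|\hat F_x\|+G(F)^{\frac12}+\Xi\big).
\]
Hence $\cE_1=\frac12\int[(V-F_2)^2-F_2^2]\dd x$ satisfies
\begin{equation}\label{eq:E1}
 \cE_1'=\int_\R\Big[V(V-F_2)_t+\Big(\frac{\mu F_1}v\Big)_tF_{2,x}\Big]\dd x
 \le-c\|F_{1,x}\|^2+C\big(\|\hat F_x\|^2+G(F)+\Xi^2\big).
\end{equation}
Both identities hold at our regularity, because $F\in L^2_tH^1$,
$F_t\in L^2_tH^{-1}$ and $(V-F_2)_t\in L^2_tL^2$.

Take $\cE=\cE_0+c_2\cE_1$ with $c_2$ small. It is equivalent to
$\|F\|^2+\|F_{1,x}\|^2$, since $\|v_xF_1\|\le C\|F_1\|_\infty$.
By \eqref{eq:E0} and \eqref{eq:E1},
\[
 \cE'+c\Gamma\le C\Xi^2\le Cs^2b+C\|Z_x\|^2\|F\|\|F_x\|,
\]
and Young's inequality gives the first part of \eqref{eq:energy}.
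As $\|Z\|_\infty^2\le C\min\{1,D^{\frac12}\}$, we have
$s^2b\le C(D+\tau^{-\frac32})$. Gronwall's inequality gives the second
part. By \eqref{eq:perturb} and interpolation,
$\|Z\|_{H^2}^2\le C(1+\cE)$, so the $H^2$ regularity is global.
\end{proof}

\section{Comparison estimates}\label{sec:comparison}

Let $\eta>0$ be small and $\eps=\eta^{10}$. Consider an interval
$I=[t_0,t_1]$ and a number $K$ with
\begin{equation}\label{eq:setting}
 \delta_R+\delta_C\le\eps,\quad\int_Ib\dd t\le\eps^2,\quad
 (1+t_0)^{-\frac14}\le K\le\eps,\quad
 \|Z(t_0)\|_\infty+\cE(t_0)^{\frac12}\le\eps K.
\end{equation}
We assume that
\begin{equation}\label{eq:bootstrap}
 \|Z(t)\|_\infty\le K,\qquad t\in I,
\end{equation}
and will improve $K$ to $\frac K2$ in Section~\ref{sec:proof}.
The constants $C,c$ do not depend on $\eta$, $K$ or $I$. On $I$ we have
$\tau^{-\frac12}\le K^2$, so \eqref{eq:energy} gives
\begin{equation}\label{eq:b1}
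 \cE\le C\eps^2K^2,\qquad\int_Ib_1\dd t\le C\eps^2,
 \qquad\text{where }b_1=b+K^{-2}\Gamma .
\end{equation}

\subsection{Spatial derivatives}

The letter $\varrho$ denotes a nonnegative function, enlarged when
necessary, with $\|\varrho(t)\|^2\le CK^2b_1(t)$. Examples are
$|F_x|$, $\omega|F|$, $K|Z_x|$, $\tau^{-1}|Z|$, $|Q|$ and $|Q_x|$.
Let $\cA$ be the class of functions
\[
 f=f^\flat+f^\sharp,\qquad|f^\flat|+|f^\flat_x|\le CK\omega,\qquad
 |f^\sharp|\le\varrho .
\]
It is preserved by bounded Lipschitz factors, in particular by smooth
functions of $(q,\bar q)$. Moreover,
\begin{equation}\label{eq:criterion}
 |f|+|f_x|\le CK\omega+\varrho\quad\Longrightarrow\quad f\in\cA .
\end{equation}
To see this, split $f+f_x$ into parts bounded by $CK\omega$ and by
$\varrho$, and apply $(1+\partial_x)^{-1}$, which is convolution with
$e^{-x}\mathbf 1_{x>0}$.

\begin{lemma}\label{lem:derivatives}
The function $Z_{xx}$ and all remainders belong to $\cA$. For $t\in I$,
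$L\ge0$ and every unit interval $J$,
\begin{equation}\label{eq:derivatives}
 \begin{gathered}
 \|Z\|_{H^2(J)}\le CK,\qquad
 \int_{|\xi|\ge L}|Z_x|^2\dd x\le CK^2(e^{-\alpha L}+\eps^2),\\
 |Z_x|\le CK(\omega+\eps^{\frac12}),\qquad|Z_x|^2\le CK(\omega+b_1).
 \end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:b1}, $|F_1|\le CK$. Since $Z_x$ is bounded,
\eqref{eq:perturb} gives
\[
 |\phi_x|\le C(|\psi_x|+K),\qquad
 |\hat Z_{xx}|\le C(|F|+|\hat Z_x|+K),\qquad
 |\phi_{xx}|\le C(|F_{1,x}|+|\psi_{xx}|+K).
\]
Interpolation on $J$ yields $\|Z\|_{H^2(J)}\le CK$. Thus $|Z_x|\le CK$,
$\omega|Z_{xx}|\le CK\omega+\varrho$, and every remainder satisfies
\begin{equation}\label{eq:r}
 |r|+|r_x|\le CK|Z_{xx}|+CK\omega+\varrho .
\end{equation}

We now read \eqref{eq:perturb} as an ordinary differential equation
in $x$. Freeze $A,B$ at $q^*$ or at $q_+$. For real $\varkappa$, the
matrix $\mathrm i\varkappa B+\sigma-A$ is invertible. Indeed, if it
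annihilates $U$, pairing with $A_0U$ and taking the imaginary part
gives $\varkappa BU=0$, and then $U=0$ by \eqref{eq:lax}. After the
first component is eliminated, $BU_x+(\sigma-A)U=h$ is thus a
$2\times2$ system without imaginary eigenvalues. For small $\alpha$,
its $L^2$ solutions satisfy
\[
 |U|\le C\mathcal T|h|,\qquad\mathcal Th=h+e^{-2\alpha|\cdot|}*h .
\]
Let $U=\partial_x^lZ$, $l=1,2$, and use \eqref{eq:perturb} or its
derivative. Split $U$ by smooth cutoffs supported in $\xi\le1$ and
$\xi\ge-1$. On these sets $q$ is within $C(\omega+\eps)$ of $q^*$ and
$q_+$, respectively. Multiplying the last two rows by $v/v^*$ or
$v/v_+$ makes $B$ constant. We obtain
\[
 |U|\le C\mathcal T(\eps|U|+K\omega+h_l),\qquad
 h_1=|F|+\tau^{-\frac12}|Z|+|Q|,\quad h_2=\varrho .
\]
The operator $\mathcal T$ is positive, bounded on $L^2$, and
$\mathcal T\omega\le C\omega$. Iterating the inequality gives
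\begin{equation}\label{eq:split}
 |Z_x|\le CK\omega+h\quad\text{with }\|h\|\le C\eps K,\qquad
 |Z_{xx}|+|\hat Z_{xxx}|\le CK\omega+\varrho,
\end{equation}
where $\hat Z_{xxx}$ is read off from the differentiated equation.
By \eqref{eq:criterion} and \eqref{eq:r}, $\hat Z_{xx}$ and $r$ lie in
$\cA$. So does $\sigma\phi_{xx}=F_{1,x}-\psi_{xx}-\dot Xv^S_{xx}$.

The second bound in \eqref{eq:derivatives} follows from
\eqref{eq:split}. For the last two, use
$|Z_x(x)|\le|J'|^{-1}\int_{J'}|Z_x|+\int_{J'}|Z_{xx}|$, where the
interval $J'$ starts at $x$ and points away from the shock. With
$|J'|=\eps$, the first part of \eqref{eq:split} and the $H^2(J)$ bound
give $CK(\omega+\eps^{\frac12})$. With $|J'|=K^{-1}$, the second part
gives $K^{\frac12}\|Z_x\|+CK\omega+K^{-\frac12}\|\varrho\|$.
\end{proof}

\subsection{Reduction to scalar equations}

Let
\[
 P=p^{\frac{\gamma-1}{2\gamma}},\qquad
 m=\frac{2\sqrt\gamma}{\gamma-1}\big(p^{\frac1\gamma}v\big)^{\frac12}.
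\]
In these variables the Euler equations are $u_t+\lambda_3mP_x=0$,
$mP_t+\lambda_3u_x=0$, $m_t=0$. Define
\[
 z_1=m^{-\frac12}\psi-m^{\frac12}(P-\bar P),\qquad z_2=m-\bar m,\qquad
 z_3=m^{-\frac12}\psi+m^{\frac12}(P-\bar P).
\]
Thus $z$ is a smooth function of $(q,\bar q)$ with $|z|\asymp|Z|$, and
\[
 z_x=z_qZ_x+O(|\bar q_x||Z|),\qquad z_{xx}=z_qZ_{xx}+r .
\]
Hence Lemma~\ref{lem:derivatives} also holds for $z$. Moreover,
$\|z\|_\infty^4+\|z_x\|^2\le Cb$, and $\|z_x\|_\infty^2\le Cb_1$ because
$\|Z_{xx}\|^2\le C(b+\Gamma)$. The chain rule gives
\begin{equation}\label{eq:z}
 \partial_tz_i+\lambda_i\partial_xz_i
 =-\frac{\lambda_im_x}{2m}z_{4-i}+\partial_x(\beta z_x)_i+r,
 \qquad\beta=z_qB(q)z_q^{-1},
\end{equation}
with $\lambda_i=\lambda_i(q)$. Indeed, the Euler parts of the
equations for $q$ and $\bar q$ produce the first term on the right
and multiples of $\bar u_xZ$ and $\bar p_xZ$. The viscous parts produce
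$z_qB(q)Z_{xx}$ and remainders, since $z_q+z_{\bar q}$ vanishes at $Z=0$.

Let $\bar\beta$ be the value of $\beta$ at $Z=0$. There the columns
$U_i$ of $z_q^{-1}$ are $A_0$-orthogonal eigenvectors of $A(\bar q)$.
None is parallel to $(1,0,0)$, so
$\bar\beta_{ii}=A_0BU_i\cdot U_i/(A_0U_i\cdot U_i)\ge c$. Set
\[
 y_i=z_i+\sum_{j\ne i}\frac{\bar\beta_{ij}}{\bar\lambda_j-\bar\lambda_i}\partial_xz_j,
 \qquad
 \cP_iy=y_t+\lambda_iy_x-(\bar\beta_{ii}y_x)_x .
\]
Since $m_x=\bar m_x+\partial_xz_2$ and $|z||z_x|\le\varrho$, we can
also write \eqref{eq:z} as
\begin{equation}\label{eq:rough}
 \partial_tz_j+\bar\lambda_j\partial_xz_j=f_j+h_j,\qquad
 f_j\in\cA,\qquad h_j=-\frac{\lambda_j\bar m_x}{2m}z_{4-j}.
\end{equation}
Here $\partial_xh_j$ is a remainder bounded by
$C(K\omega+\tau^{-\frac12}|Z_x|+\tau^{-1}|Z|)$.

\begin{lemma}\label{lem:scalar}
We have $\cP_iy_i=-\frac{\lambda_im_x}{2m}z_{4-i}+f_x+h$, where
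\begin{equation}\label{eq:negligible}
 |f|\le\varrho,\qquad
 |h|\le CK(\omega+b_1)+CK^{-1}\varrho^2+C\tau^{-\frac12}|z_x|.
\end{equation}
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to such a term $f_x+h$. First,
$r\equiv0$. The first four types in \eqref{eq:remainder} obey the
bound for $h$, by \eqref{eq:derivatives}. A term $r_Q$ of the last
type has $\|r_Q\|_{L^1}\le C\tau^{-1}$. Write it as $f_x+h$ with
\[
 h=K\mathbf 1_{[0,1/K]}*r_Q,\qquad f=\big((1-Kx)\mathbf 1_{[0,1/K]}\big)*r_Q .
\]
Then $|h|\le CKb$ and $\|f\|^2\le CK^{-1}\tau^{-2}\le CK^2b$.
Second, $\Psi(\bar q)f_x\equiv0$ for $f\in\cA$ and smooth $\Psi$, because
$|\bar q_x|\varrho\le CK(\omega+\tau^{-1})+K^{-1}\varrho^2$.

Equation \eqref{eq:z} now gives
\[
 (\partial_t+\lambda_i\partial_x)z_i
 \equiv-\frac{\lambda_im_x}{2m}z_{4-i}+\sum_j\bar\beta_{ij}\partial_x^2z_j .
\]
Terms of size $(|\bar q_t|+|\bar q_x|+|Z_x|)|z_x|$ obey the bound for
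$h$, and $(\lambda_i-\bar\lambda_i)\partial_xz_j\in\cA$. So
\eqref{eq:rough} gives
\[
 (\partial_t+\lambda_i\partial_x)\big(\Psi(\bar q)\partial_xz_j\big)
 \equiv\Psi\,\partial_x(\partial_tz_j+\lambda_i\partial_xz_j)
 \equiv\Psi\,(\bar\lambda_i-\bar\lambda_j)\partial_x^2z_j .
\]
The correction in $y_i$ therefore cancels the second derivatives with
$j\ne i$. Finally
$\bar\beta_{ii}\partial_x^2z_i\equiv(\bar\beta_{ii}\partial_xy_i)_x$,
since $\partial_x(y_i-z_i)\in\cA$.
\end{proof}

\subsection{Construction of the barrier}

We use the densities
\[
 n_1=z_1^2,\qquad n_2=z_2^2+\mathfrak g,\qquad n_3=z_3^2,\qquad
 d_j=K^{-2}(\partial_xz_j)^2,
\]
all of which are bounded. Put
\[
 H=\sum_{j<l}\int_\R n_jn_l\dd x,\qquad b_2=\eps^{-1}b_1+\eps H,\qquad
 \Sigma=\omega+b_2+K^{-2}\varrho^2 .
\]
For $j=1,3$, Taylor expansion in $z$ gives
\begin{equation}\label{eq:speed}
 \lambda_j=\bar\lambda_j+\Lambda_j(\bar q)z_j
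   +O\Big(\sum_{l\ne j}|z_l|+|z|^2\Big).
\end{equation}

\begin{lemma}\label{lem:barrier}
We have $\int_Ib_2\dd t\le C\eps$. Fix $i$ and let
$n=\sum_{j\ne i}(n_j+\eta^{-4}d_j)$. On each side $\pm\xi>0$ there is a
function $N$ with
\[
 |N|\le C+C\eta^{-4}\omega,\qquad|N_x|\le n,\qquad
 \cP_iN\ge cn-C\eta^{-4}\Sigma .
\]
\end{lemma}

\begin{proof}
Let $N_j=\int_{-\infty}^xn_j$, so $0\le N_j\le C$. We claim that
\begin{equation}\label{eq:Nj}
 |\partial_tN_j+\bar\lambda_jn_j|+|\partial_xn_j|\le C(\eps n_j+b_2).
\end{equation}
The Gaussian contributes $O(\tau^{-1})$. Multiply \eqref{eq:z} for
$z_j$ by $2z_j$ and integrate over $(-\infty,x)$. Diffusion and the
remainder give $O(|z_j||z_x|+b)$, and
$|z_j||z_x|\le\eps n_j+C\eps^{-1}b_1$. This settles $j=2$ and bounds
$\partial_xn_j$. For $j=1,3$, insert \eqref{eq:speed} and integrate
its first two terms by parts. The boundary term is
$\bar\lambda_jz_j^2+\frac23\Lambda_jz_j^3$. What is left, including
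the term with $m_x$, is at most
\[
 C\int_\R\Big[|\bar q_x|(z_1^2+z_3^2)
   +\Big(\sum_{l\ne j}|z_jz_l|+|z|^3\Big)|z_x|\Big]\dd x
 \le C\big(b+\delta_CH+H^{\frac12}b^{\frac12}\big)\le Cb_2 .
\]
This proves \eqref{eq:Nj}. For $j<l$ it follows that
\[
 \frac{\mathrm d}{\mathrm dt}\int_\R N_jn_l\dd x
 =\int_\R(n_l\partial_tN_j-n_j\partial_tN_l)\dd x+N_j\partial_tN_l\big|_{x=\infty}
 \ge c\int_\R n_jn_l\dd x-Cb_2 .
\]
Summing and integrating gives $\int_IH\le C+C\eps\int_IH$. Hence
$\int_IH\le C$ and $\int_Ib_2\le C\eps$.

Next let $\tilde N_j=\int_{-\infty}^xd_j$ for $\xi<0$ and
$\tilde N_j=-\int_x^\infty d_j$ for $\xi>0$. By \eqref{eq:derivatives},
$|\tilde N_j|\le C(\omega+\eps^2)$. Differentiating \eqref{eq:rough}
gives
\[
 K^2\big[\partial_td_j+\partial_x(\bar\lambda_jd_j)\big]
 =\partial_x(2f_j\partial_xz_j)-2f_j\partial_x^2z_j
  +2\partial_xh_j\,\partial_xz_j-\partial_x\bar\lambda_j\,(\partial_xz_j)^2 .
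\]
Integrate over the half-line defining $\tilde N_j$, on which the
integral of $\omega$ is $\alpha^{-1}\omega(x)$. Since
$|f_j|+|z_{xx}|\le CK\omega+\varrho$ and $\tau^{-\frac12}\le K^2$, the
last three terms contribute at most $CK^2(\omega+b_1)$. Thus
\begin{equation}\label{eq:Mj}
 |\partial_t\tilde N_j+\bar\lambda_jd_j|+|\partial_xd_j|
 \le C\big(\sqrt{d_j\Sigma}+\Sigma\big).
\end{equation}
Take $N=\sum_{j\ne i}\sgn(i-j)(N_j+\eta^{-4}\tilde N_j)$. We have
$\sgn(i-j)(\lambda_i-\bar\lambda_j)\ge c$ and
$|\partial_x\bar\beta_{ii}|n\le C\eps n+C\eta^{-4}\omega$. The lower
bound for $\cP_iN$ follows from \eqref{eq:Nj}, \eqref{eq:Mj} and
Young's inequality.
\end{proof}

\subsection{The maximum principle}

By \eqref{eq:lax}, all three families move toward the shock on its
right, and so does the third family on its left. We call these
\emph{incoming}. The first two families on the left are \emph{outgoing}.

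\begin{proposition}\label{prop:max}
Let $\eta$ be small and $L=\eta^{-1}$. For $t\in I$ and $|\xi|\ge L$,
\[
 |z_i|\le
 \begin{cases}
 C\eta K,&\text{if $z_i$ is incoming},\\
 C\eta K+C\sup_I|Z|_{\xi=-L},&\text{if $z_i$ is outgoing}.
 \end{cases}
\]
\end{proposition}

\begin{proof}
We bound $y=y_i$ from above; the argument for $-y_i$ is the same.
Use the upper sign below for an incoming family and the lower sign
for an outgoing one. For $\xi\ne0$,
\[
 \cP_i\omega=\alpha\big[\sgn\xi\,(\sigma+\dot X-\lambda_i+\partial_x\bar\beta_{ii})
   -\alpha\bar\beta_{ii}\big]\omega .
\]
As $\alpha$ and $\eps$ are small, there is $L_0$ independent of $\eta$
such that $\cP_i(\pm\omega)\ge c\omega$ for $|\xi|\ge L_0$. In the
incoming case we work on the relevant half of $|\xi|\ge L_0$ and take
$k_0=C_1\eta K$. In the outgoing case we work on $\xi\le-L$ and take
$k_0=C_1(\eta K+\sup_I|Z|_{\xi=-L})$. Set
\[
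 k=k_0+\eta KN+\eta^{-4}K\Big(\int_{t_0}^tb_2\dd t'\pm\omega\Big),
 \qquad g=(y-k)_+ .
\]
Recall that $|y-z_i|\le CK(\omega+\eta)$, and note that
$\eta^{-4}\omega\le\eta$ for $|\xi|\ge L$. Fix $C_1$ large and then
take $\eta$ small. Then $k\ge\eta K$, and $g$ vanishes at $t=t_0$,
at the finite end of the half-line, and near infinity. Also
$k\le k_0+C\eta K$ for $|\xi|\ge L$. It is therefore enough to prove
$g\le\eta^2K$. By continuity we may assume this bound and improve it.

We first bound the sources in Lemma~\ref{lem:scalar}. For $i=1,3$ and,
in the second line, for all $i$,
\begin{align*}
 |m_xz_{4-i}|&\le K|z_{4-i}|d_2^{\frac12}
     +CK(\omega+\tau^{-1}+\delta_C\mathfrak g)\le C\eta^2Kn+CK\Sigma,\\
 \tau^{-\frac12}|z_x|&\le\tau^{-\frac12}\Big(|y_x|+CK\omega+\varrho
     +K\sum_{j\ne i}d_j^{\frac12}\Big)
   \le\tau^{-\frac12}|y_x|+\eta^4Kn+CK\Sigma .
\end{align*}
On the other hand, Lemma~\ref{lem:barrier} gives
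\[
 \cP_ik\ge c\eta Kn+c\eta^{-4}K(\omega+b_2)-C\eta^{-3}K^{-1}\varrho^2,\qquad
 |k_x|\le\eta Kn+\eta^{-4}K\omega\le n+\omega .
\]
Subtracting, we find for small $\eta$ that
\begin{equation}\label{eq:sub}
 \cP_i(y-k)+c\eta K(n+\omega+b_2)
 \le f_x+C\eta^{-3}K^{-1}\varrho^2+C\tau^{-\frac12}|(y-k)_x| .
\end{equation}

We test \eqref{eq:sub} with $g$. The convection term is absent for
$i=2$. For $i=1,3$, \eqref{eq:speed} and
$|z|^4+|z_x|^2\le C(\omega+b_2)$ show that, where $g>0$,
\[
 \lambda_i=\bar\lambda_i+\Lambda_i(k+g)+O\big((n+\omega+b_2)^{\frac12}\big).
\]
The explicit part gives
\[
 \int\big(\bar\lambda_i+\Lambda_i(k+g)\big)gg_x\dd x
 =-\int\Big[\tfrac12(\bar\lambda_i+\Lambda_ik)_xg^2
      +\tfrac13(\Lambda_i)_xg^3\Big]\dd x,
\]
and $|\bar q_x|+|k_x|\le C(n+\omega+b_2)$ because $\mathfrak g\le n$.
In all cases, Young's inequality and $g\le\eta^2K$ yield
\[
 \frac{\mathrm d}{\mathrm dt}\|g\|^2+c\eta K\int(n+\omega+b_2)g\dd x
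 \le C\int(n+\omega+b_2)g^2\dd x+C\eta^{-1}\|\varrho\|^2 .
\]
The integral on the right is absorbed, again since $g\le\eta^2K$. By
\eqref{eq:b1}, $\|g\|^2\le C\eta^{-1}\eps^2K^2$, so $\|g\|\le C\eta^9K$.
On unit intervals $\|g\|_{H^1(J)}\le C\eta^{-4}K$, by
\eqref{eq:derivatives} and the bound for $k_x$. Consequently
\[
 \|g\|_\infty^2\le C\|g\|\sup_J\|g\|_{H^1(J)}\le C\eta^5K^2
 \le\tfrac14\eta^4K^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:decay}}\label{sec:proof}

Existence, uniqueness, positivity and $H^2$ regularity are contained
in Propositions~\ref{prop:KVW} and~\ref{prop:energy}. As
$|\dot X|\le C\|Z\|_\infty$, only $\|Z\|_\infty$ has to be estimated.

\subsection{Estimate near the shock}

Assume \eqref{eq:setting} and \eqref{eq:bootstrap}, and fix $t\in I$.
Let $L=\eta^{-1}$ and $\chi=e^{-\alpha(|\xi|-L)_+}$. We apply
Lemma~\ref{lem:coercive} to $\chi Z$. The perturbation equation gives
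\[
 \cL Z+\ell(Z)q^S_x=F-\big[\cN(\bar q+Z)-\cN(\bar q)-\cN'(q^S)Z\big]
   -(\dot X-\ell(Z))q^S_x+Q .
\]
This is $O(\eps K)$ in $L^2(J)$ for every unit interval $J$, by
\eqref{eq:b1}, $\|Z\|_{H^2(J)}\le CK$ and
$\|\bar q-q^S\|_{W^{2,\infty}}\le C\eps$. Its product with $\chi^2Z$
is therefore $O(L\eps K^2)$. Commuting $\chi$ through $\cL$ and $\ell$,
we obtain
\begin{align*}
 -\cQ(\chi Z)&\le C(L\eps+e^{-\alpha L})K^2\\
 &\quad+\alpha\int_{|\xi|>L}a\chi^2\Big[\sgn\xi\;A_0(q^S)(\sigma-A(q^S))Z\cdot Z
     +C_2(\alpha+\omega)|Z|^2\Big]\dd x,
\end{align*}
with $C_2$ independent of $\alpha$. Up to $O((\omega+\eps)|z|^2)$, the
first term in brackets is a diagonal quadratic form in $z$. Its
coefficients are positive multiples of $\sgn\xi\,(\sigma-\lambda_i)$
at the end state, so they are negative for the outgoing families.
For small $\alpha$ and $\eta$, the bracket is thus at most $C$ times
the sum of the squares of the incoming $z_i$. By
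Proposition~\ref{prop:max} and Lemma~\ref{lem:coercive},
\[
 G(Z)+\int_{|\xi|\le L}|\hat Z_x|^2\dd x\le C\eta^2K^2 .
\]
The same bound holds for $\int_{|\xi|\le L}\phi_x^2\dd x$, since
$\sigma\phi_x=F_1-\psi_x-\dot Xv^S_x$ and $|\dot X|^2\le CG(Z)$.
Now \eqref{eq:poincare} gives
\begin{equation}\label{eq:layer}
 \sup_{|\xi|\le L}|Z|^2\le CL\eta^2K^2=C\eta K^2 .
\end{equation}

\subsection{Estimate on the whole line}

By \eqref{eq:layer} and both cases of Proposition~\ref{prop:max},
$\|Z\|_\infty\le C\eta^{\frac12}K$ on $I$. Fix $\eta$ so that this is
at most $\frac K2$, and then decrease $\eps_S$ so that
$\delta_R+\delta_C\le\eps$. By continuity, \eqref{eq:setting} alone
implies \eqref{eq:bootstrap}. Together with \eqref{eq:b1}, it implies
\begin{equation}\label{eq:step}
 \|Z(t_1)\|_\infty+\cE(t_1)^{\frac12}\le K .
\end{equation}

Let $T\ge2$. We have $\int_{T/2}^Tb\dd t\le2$ and
$\cE\le C(b+\Gamma)$. By \eqref{eq:energy}, some $t_0\in[\frac T2,T]$
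satisfies $D(t_0)+\cE(t_0)\le CT^{-1}$. Since $\|Z\|_\infty^4\le CD$,
\[
 (1+t_0)^{-\frac14}+\|Z(t_0)\|_\infty+\cE(t_0)^{\frac12}\le C_3T^{-\frac14}.
\]
Divide $[t_0,T]$ into $j_0=\lceil2\eps^{-2}\rceil$ consecutive
intervals, on each of which $\int b\dd t\le\eps^2$, and put
$K_j=C_3\eps^{-j}T^{-\frac14}$. Suppose $T$ is so large that
$K_{j_0}\le\eps$. By induction and \eqref{eq:step}, the conditions
\eqref{eq:setting} hold on the $j$th interval with $K=K_j$. Hence
\[
 \|Z(T)\|_\infty\le C_3\eps^{-j_0}T^{-\frac14}.
\]
The numbers $C_3$, $\eps$ and $j_0$ depend only on the shock and the
physical parameters. For the remaining bounded range of $T$,
Proposition~\ref{prop:KVW}(i) suffices. This proves \eqref{eq:rate}.

\subsection{The self-similar rarefaction wave}

This last step is the usual comparison along characteristics, as in
\cite[Section~5.3]{Chen}. The fan has speed
$\lambda_1(q^r(s))=w^r(s):=\max\{w_-,\min\{s,w_*\}\}$, which is
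nondecreasing and $1$-Lipschitz. At $x=x_0+\tau w_0(x_0)$,
\[
 \Big|w^r\Big(\frac x\tau\Big)-w(\tau,x)\Big|
 =\Big|w^r\Big(w_0(x_0)+\frac{x_0}\tau\Big)-w_0(x_0)\Big|
 \le\min\Big\{\frac{|x_0|}\tau,\,Ce^{-2|x_0|}\Big\}\le C\tau^{-\frac12}.
\]
Also $|w^r(\frac xt)-w^r(\frac x\tau)|\le Ct^{-1}$ for $t\ge1$. The
rarefaction curve is smoothly parametrized by $\lambda_1$, so
$\|\bar q^{\,r}(t)-\bar q(t)\|_\infty\le C\tau^{-\frac12}$ for $t\ge1$.
The last assertion of Theorem~\ref{thm:decay} follows.\qed

\end{document}
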